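\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}{\widehat v}

\begin{document}

\title[Sharp conditions for the isospectrum]{Sharp conditions for the isospectrum of non-self-adjoint almost-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
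We determine the frequency vectors for which all small analytic potentials with one-sided Fourier support have the spectrum and the Lyapunov exponent of the discrete free Laplacian. With one frequency every irrational number works, and we find the optimal size of the potential. With $2\le d<\infty$ frequencies, the vanishing of an explicit arithmetic exponent is necessary and sufficient. This condition is weaker than Brjuno's, and it remains sufficient for $d=\infty$. For finitely smooth potentials, the critical regularity is twice the Diophantine exponent.
\end{abstract}
\maketitle

\section{Introduction}

A real potential on $\Z$ cannot be added to the free Laplacian without changing its spectrum \cite{KS}. A complex potential can. Gasymov \cite{Gas} found that a Hill operator has spectrum $[0,\infty)$ as soon as its potential contains only positive Fourier modes, and Sarnak \cite{Sar} discovered quasi-periodic versions of this phenomenon. In the quasi-periodic setting small divisors appear, and the known results for general potentials assume a Diophantine frequency and an analytic potential. The purpose of this paper is to find out how much of these two assumptions is needed.

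\subsection{Isospectrum}
Let $\T=\R/\Z$ and $1\le d\le\infty$. We consider the operators
\begin{equation*}
(H_{v,\alpha,x}\psi)_n=\psi_{n+1}+\psi_{n-1}+v(x+n\alpha)\psi_n
\end{equation*}
on $\ell^2(\Z)$, where $x,\alpha\in\T^d$ and
\[
v=\sum_{k\in\Z^d}\hv_k e_k,\qquad e_k(x)=\e^{2\pi\ii k\cdot x},\qquad \sum_k|\hv_k|<\infty .
\]
For $d<\infty$, $|k|$ is the Euclidean norm. For $d=\infty$, the group $\Z^d$ consists of the finitely supported vectors, and $|k|=\sum_j\max\{1,j\}^\eta|k_j|$ with a fixed $\eta>0$, as in \cite{WYZ}. We put $\|v\|_h=\sum_k|\hv_k|\e^{h|k|}$ and call $v$ analytic if $\|v\|_h<\infty$ for some $h>0$. The distance from $\theta\in\R$ to $\Z$ is written $\|\theta\|$.

Throughout the paper $\alpha$ is rationally independent, that is, $\|k\cdot\alpha\|\ne0$ for $k\neq0$. The spectrum $\Sigma_{v,\alpha}$ then does not depend on $x$.

For a single exponential $v=\lambda e_k$, the spectrum is $[-2,2]$ exactly when $|\lambda|\le1$, whatever the frequency \cite{Sar,Boca,BF}; see \cite{ZWYZ} for long-range hopping. Sarnak also treated finite sums of exponentials with generic frequencies at small coupling. The most general result that we know of is the following theorem of X.~Wang, You and Zhou, proved by a KAM scheme.

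\begin{theorem}[{\cite[Theorem 1.2]{WYZ}}]\label{old}
Let $d\le\infty$ and $h>0$, and let $\alpha$ be Diophantine (in the sense of Bourgain \cite{Bou} if $d=\infty$). Fix a cone in $\Z^d\setminus\{0\}$ of opening less than $\pi$ whose axis has positive coordinates. If $\hv$ is supported in this cone and $\|v\|_h$ is small enough, depending on $\alpha$, $h$ and the cone, then $\Sigma_{v,\alpha}=[-2,2]$.
\end{theorem}

We replace the cone by the following condition.

\begin{definition}
The potential $v$ is \emph{one-sided} if $m_1+\dots+m_n\ne0$ whenever $n\geq1$ and $m_1,\dots,m_n$ belong to the support of $\hv$.
\end{definition}

Any support inside an open half-space, or inside the lexicographically positive vectors, has this property. If a set fails to have it, then it supports arbitrarily small trigonometric polynomials whose spectrum is not $[-2,2]$ (Remark \ref{loop}).

Our arithmetic condition involves lattice paths. A \emph{path} is a sequence $\gamma=(k_0,\dots,k_n)$ of distinct points of $\Z^d$. Its \emph{steps} are the vectors $k_j-k_{j-1}$, and its \emph{length} is $\ell(\gamma)=\sum_{j=1}^n|k_j-k_{j-1}|$.

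\begin{definition}
For $\delta>0$ let
\[
B(\delta)=\sup_\gamma\ \frac1{\ell(\gamma)}\sum_{j=1}^n\log\frac1{\|k_j\cdot\alpha\|},
\]
where $\gamma$ runs over the paths with $n\ge1$, $k_0=0$ and $\|k_j\cdot\alpha\|<\delta$ for all $j$. We set
\[
\beta_*(\alpha)=\lim_{\delta\to0}B(\delta)\in[0,\infty].
\]
\end{definition}

Paths with one step give the familiar exponent $\beta(\alpha)=\limsup_{|k|\to\infty}|k|^{-1}\log(1/\|k\cdot\alpha\|)$, so $\beta\le\beta_*$. Our main theorem says that for $2\le d<\infty$ the width of analyticity required for the isospectrum is $\beta_*(\alpha)$, up to absolute constants.

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $1\le d\le\infty$ and $h>2\beta_*(\alpha)$. There is $\lambda_0=\lambda_0(\alpha,h)>0$ such that $\Sigma_{v,\alpha}=[-2,2]$ for every one-sided $v$ with $\|v\|_h<\lambda_0$.
\item Let $2\le d<\infty$ and $0<h<\beta_*(\alpha)/1000$. There is a one-sided $v$ with $\|v\|_h<\infty$ such that $\Sigma_{\lambda v,\alpha}\not\subset[-2,2]$ for every $\lambda>0$. Its Fourier support lies in a cone of opening less than $\pi$.
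\item Let $2\le d<\infty$ and $\beta_*(\alpha)=\infty$. There is a basis $f_1,\dots,f_d$ of $\Z^d$ such that $v=e_{f_1}+\dots+e_{f_d}$ satisfies $\Sigma_{\lambda v,\alpha}\not\subset[-2,2]$ for every $\lambda\in\C\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{iff}
Let $2\le d<\infty$. The property
\begin{equation}\label{prop}
\Sigma_{\lambda v,\alpha}=[-2,2]\quad\text{for all sufficiently small }|\lambda|
\end{equation}
holds for every one-sided analytic $v$ if and only if $\beta_*(\alpha)=0$. It holds for every one-sided trigonometric polynomial if and only if $\beta_*(\alpha)<\infty$.
\end{corollary}

\begin{remark}
In the coordinates $f_j\cdot x$, the potential in (3) becomes $\sum_j\e^{2\pi\ii x_j}$. So the Diophantine condition cannot simply be dropped from Theorem \ref{old}. We do not claim that the constants $2$ and $1/1000$ are optimal, and for $d=\infty$ we prove only sufficiency.
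\end{remark}

With one frequency there is no arithmetic obstruction, and the admissible size of the potential can be computed.

\begin{theorem}\label{one}
Let $d=1$, let $\alpha$ be any irrational number, and let $h>0$. If $v$ is one-sided and
\[
|\hv_k|\le4\sinh^2(h/2)\,\e^{-h|k|}\quad\text{for all }k,
\]
then $\Sigma_{v,\alpha}=[-2,2]$. The constant is optimal for every $\alpha$ and $h$: the conclusion fails for $v=\lambda\sum_{k\ge1}\e^{-hk}e_k$ whenever $\lambda>4\sinh^2(h/2)$.
\end{theorem}

Up to an additive constant, the extremal potential is the model studied in the physics paper \cite{LGPL}. Our threshold agrees with the mobility edge found there.

\subsection{Comparison with the Brjuno condition}
Let $\Omega(y)=\min\{\|k\cdot\alpha\|:0<|k|\le y\}$. One calls $\alpha$ \emph{Brjuno} if $\int_1^\infty y^{-2}\log(1/\Omega(y))\,dy<\infty$. For $d=1$ this means $\sum q_n^{-1}\log q_{n+1}<\infty$, where the $q_n$ are the continued fraction denominators.

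\begin{proposition}\label{arith}
\begin{enumerate}
\item If $d\le\infty$ and $\alpha$ is Brjuno, then $\beta_*(\alpha)=0$.
\item If $2\le d<\infty$, $\alpha_1$ is not Brjuno and $\alpha_2$ is Diophantine, then $\beta_*(\alpha)=\infty$.
\item Let $n_1<n_2<\cdots$ be positive integers with $n_{i+1}/n_i\to\infty$, and let $b=\limsup n_{i+1}2^{-n_i}$. Then $\alpha=(\sum_i2^{-n_i},\sum_i3^{-n_i})$ is rationally independent, and $b\log2\le\beta_*(\alpha)\le24b$.
\end{enumerate}
\end{proposition}

Bourgain's condition gives $\log(1/\Omega(y))=O(y^{1/(1+\eta)}\log y)$ by \cite[Lemma 3.3]{WYZ}. Hence Theorem \ref{main}(1) contains Theorem \ref{old}, with a threshold that no longer depends on the cone.

In (3), the choice $n_1=10$, $n_{i+1}=\lfloor2^{n_i}/i\rfloor$ gives $\beta_*=0$, although $\alpha_1$, and therefore $\alpha$, is not Brjuno. (For the linearization of torus diffeomorphisms, admissible non-Brjuno vectors were built from lacunary series by Argentieri and Corsi \cite{AC}.) The choice $n_{i+1}=2^{n_i}$ gives $0<\beta_*<\infty$, so the two conditions in Corollary \ref{iff} are different.

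If one coordinate is prescribed and the others are typical, the Brjuno condition is the exact answer, as in Yoccoz's theorem on the quadratic polynomial \cite{Yoc}.

\begin{corollary}\label{brj}
Let $2\le d<\infty$ and fix an irrational $\alpha_1$. The following holds for almost every $(\alpha_2,\dots,\alpha_d)$. If $\alpha_1$ is Brjuno, then every one-sided analytic $v$ satisfies \eqref{prop}. Otherwise there is a one-sided sum $v$ of $d$ exponentials with $\Sigma_{\lambda v,\alpha}\ne[-2,2]$ for all $\lambda\ne0$.
\end{corollary}

\subsection{Finitely smooth potentials}
For $d<\infty$ let
\[
\tau(\alpha)=\limsup_{|k|\to\infty}\frac{\log(1/\|k\cdot\alpha\|)}{\log|k|}\in[d,\infty]
\]
be the Diophantine exponent. It equals $d$ for almost every $\alpha$. The next theorem shows that the critical H\"older regularity is $2\tau(\alpha)$ for every frequency. We do not decide the endpoint.

\begin{theorem}\label{smooth}
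Let $1\le d<\infty$.
\begin{enumerate}
\item If $s>2\tau(\alpha)$, there is $\lambda_0>0$ such that $\Sigma_{v,\alpha}=[-2,2]$ for every one-sided $v$ with $|\hv_k|\le\lambda_0|k|^{-s}$ for all $k\neq0$. In particular, every one-sided $v\in C^s(\T^d)$ satisfies \eqref{prop}.
\item There is a one-sided $v$, belonging to $C^s(\T^d)$ for all $s<2\tau(\alpha)$, such that $\Sigma_{\lambda v,\alpha}\not\subset[-2,2]$ for every $\lambda>0$.
\end{enumerate}
\end{theorem}

\subsection{Lyapunov exponent}
Let $L(E)$ be the Lyapunov exponent of $H_{v,\alpha,x}$. For the free Laplacian it is $L_0(E)=-\log|z|$, where $E=z+z^{-1}$ and $|z|\le1$. In \cite{WYZ} the identity $L=L_0$ is obtained from the KAM scheme. It follows in fact from the location of the spectrum, so it holds in all of our positive results.

\begin{theorem}\label{lyap}
Let $d\le\infty$. If $v$ is one-sided and $\Sigma_{v,\alpha}\subset[-2,2]$, then $\Sigma_{v,\alpha}=[-2,2]$ and $L(E)=L_0(E)$ for all $E\in\C$.
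\end{theorem}

\subsection{Methods and mechanism}
Like Sarnak \cite{Sar}, we work on the Fourier side, where the resolvent is a sum over lattice walks of products of divisors. For a one-sided potential no walk visits a site twice. Two observations make this expansion sharp. By the Cauchy--Schwarz inequality, the energies just above $2$ are the worst ones. At these energies all terms are nonnegative when $\hv\ge0$, so that a sequence of heavy paths is enough to produce spectrum outside $[-2,2]$.

For the upper bounds we use the classical fact that small divisors are far apart \cite{Sie,Brj,Rus}. The lower bound is harder. The exponent $\beta_*$ is defined through finite paths that move in all directions, whereas the operator only responds to arbitrarily long paths with one-sided steps. We first show that a finite and nearly straight path can be repeated indefinitely inside a cone. The drift of the phase is corrected by extra steps, and a second frequency makes these steps cheap. This is why the cases $d=1$ and $d\ge2$ differ. We then reduce arbitrary paths to nearly straight ones by a covering argument, in the spirit of the decomposition of rectifiable curves into Lipschitz pieces \cite{Jon}.

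\subsection{Organization of the paper}
Section \ref{s2} contains preliminaries and the proof of Theorem \ref{lyap}. The resolvent is expanded in Section \ref{s3}. Theorems \ref{main}, \ref{smooth} and \ref{one} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. The Appendix proves Proposition \ref{arith} and Corollary \ref{brj}.

\section{Preliminary}\label{s2}

\subsection{Schr\"odinger cocycles}
Put
\[
S_E(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix},\qquad
L(E)=\lim_{n\to\infty}\frac1n\int_{\T^d}\log\|S_E(x+(n-1)\alpha)\cdots S_E(x)\|\,dx .
\]
We use two known facts. First, $E\notin\Sigma_{v,\alpha}$ if and only if the cocycle $(\alpha,S_E)$ is uniformly hyperbolic. This is Johnson's theorem for complex potentials; see \cite{GJYZ} and \cite[Proposition 2.1]{WYZ}. Second, $L$ is subharmonic on $\C$ \cite{CS}, and it is positive and harmonic wherever the cocycle is uniformly hyperbolic, because the invariant directions depend holomorphically on $E$ there (cf.\ \cite{Av}).

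\subsection{Proof of Theorem \ref{lyap}}
The argument is a variant of Herman's \cite{Her}. Let $\mathcal A$ be the closed subalgebra of $C(\T^d)$ generated by $1$ and the $e_k$ with $\hv_k\ne0$. It is invariant under translations. Since $v$ is one-sided, the mean $[f]=\int f$ is multiplicative on $\mathcal A$, and $[v]=0$.

Let $|E|>\|v\|_\infty+3$. The map $m\mapsto(E-v-m(\cdot-\alpha))^{-1}$ is a contraction of the closed unit ball of $\mathcal A$. Its fixed point satisfies $|m|\le1/2$ and
\[
S_E(x)\binom{1}{m(x-\alpha)}=\frac1{m(x)}\binom{1}{m(x)} .
\]
Hence $L(E)=-\int\log|m|$. By multiplicativity, $[m]=(E-[m])^{-1}$. Expanding
\[
\log(Em)=-\log\big(1-(v+m(\cdot-\alpha))/E\big)
\]
in a power series, we also get $\int\log|m|=\log|[m]|$. Thus $L(E)=L_0(E)$ for large $|E|$.

Both functions are harmonic on the connected set $\C\setminus[-2,2]$, so they agree there. Two subharmonic functions that agree almost everywhere are equal, so $L=L_0$ on $\C$. In particular $L=0$ on $[-2,2]$, which gives $[-2,2]\subset\Sigma_{v,\alpha}$. \qed

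\subsection{Cones}
Let $d<\infty$. For a unit vector $w\in\R^d$ put
\[
\Gamma(w)=\{y\in\R^d:w\cdot y\ge|y|\cos85^\circ\}.
\]
This is a convex cone, and a potential with Fourier support in $\Gamma(w)\setminus\{0\}$ is one-sided.

\begin{lemma}\label{basis}
For every $w$ there are a basis $f_1,\dots,f_d$ of $\Z^d$ and a constant $C$ such that each $k\in\Gamma(w)\cap\Z^d$ is a sum of at most $C|k|$ vectors from $\{f_1,\dots,f_d\}$.
\end{lemma}

\begin{proof}
The vectors $u$ with $u\cdot y>0$ for all $y\in\Gamma(w)\setminus\{0\}$ form a nonempty open cone. It contains a primitive integer vector $u_1$. Complete $u_1$ to a basis of $\Z^d$, and add a large multiple of $u_1$ to the other basis vectors. We obtain a basis $u_1,\dots,u_d$ inside the open cone. For the dual basis we have $k=\sum_i(u_i\cdot k)f_i$, with nonnegative integer coefficients.
\end{proof}

\section{Expansion of the resolvent}\label{s3}

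Take $x=0$ and write $\psi_n=\int_\T f(\theta)\e^{2\pi\ii n\theta}d\theta$. The operator becomes $H=2\cos2\pi\theta+V$ on $L^2(\T)$, where $(Vf)(\theta)=\sum_k\hv_kf(\theta-k\cdot\alpha)$. For $\eps>0$ let
\begin{equation}\label{g}
g_\eps(\theta)=\frac1{2+\eps-2\cos2\pi\theta},\qquad
\frac1{\eps+40\|\theta\|^2}\le g_\eps(\theta)\le\frac1{\eps+16\|\theta\|^2}.
\end{equation}
A \emph{walk} is any sequence $\gamma=(k_0,\dots,k_n)$ in $\Z^d$ with $n\ge0$. We define
\[
w_\eps(\gamma,\theta)=\prod_{j=1}^n|\hv_{k_j-k_{j-1}}|\prod_{j=0}^ng_\eps(\theta+k_j\cdot\alpha),\qquad
Z(\eps)=\sup_{\theta\in\T}\sum_{\gamma:\,k_0=0}w_\eps(\gamma,\theta).
\]
If $v$ is one-sided, every walk of nonzero weight is a path.

\begin{proposition}\label{upper}
If $v$ is one-sided and $Z(\eps)<\infty$ for all $\eps>0$, then $\Sigma_{v,\alpha}=[-2,2]$.
\end{proposition}

\begin{proof}
Let $E\notin[-2,2]$. Write $E=z+z^{-1}$ with $z=r\e^{2\pi\ii\rho}$ and $0<r<1$, and put $\eps=r+r^{-1}-2$. The function
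\[
D(\theta)=E-2\cos2\pi\theta=z^{-1}(1-z\e^{2\pi\ii\theta})(1-z\e^{-2\pi\ii\theta})
\]
satisfies
\begin{equation}\label{cs}
|D(\theta)|^{-1}=\big(g_\eps(\theta+\rho)\,g_\eps(\theta-\rho)\big)^{1/2}.
\end{equation}
Let $R_0$ be multiplication by $1/D$. Then $(R_0V)^nR_0$ is the sum, over the walks with $n$ steps starting at $0$, of the weighted translations
\begin{equation}\label{T}
(T_\gamma f)(\theta+k_n\cdot\alpha)=\prod_{j=1}^n\hv_{k_j-k_{j-1}}\prod_{j=0}^nD(\theta+k_j\cdot\alpha)^{-1}f(\theta).
\end{equation}
Replace the coefficients in \eqref{T} by their absolute values, sum over all walks starting at $0$, and call the resulting positive operator $T$.

By \eqref{cs} and the Cauchy--Schwarz inequality, the norm of $T$ on $L^1$ is at most $Z(\eps)$. The same bound holds on $L^\infty$, because $D$ is even and $\gamma\mapsto(k_n-k_{n-j})_{j=0}^n$ is a bijection of the walks starting at $0$ which only reverses the order of the steps. So $T$ is bounded on $L^2$.

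By dominated convergence, $\sum_n(R_0V)^nR_0$ converges strongly, and its sum is a two-sided inverse of $E-H$. Thus $\Sigma_{v,\alpha}\subset[-2,2]$, and Theorem \ref{lyap} applies.
\end{proof}

The converse is an argument of Perron--Frobenius type.

\begin{proposition}\label{lower}
Suppose that $\hv_k\ge0$ for all $k$ and that $\Sigma_{v,\alpha}\subset[-2,2]$. For every $\eps>0$ there is $C_\eps<\infty$ such that
\[
\sum_{\gamma\text{ from }a\text{ to }b}w_\eps(\gamma,\theta)\le C_\eps\qquad\text{for all }a,b\in\Z^d,\ \theta\in\T .
\]
\end{proposition}

\begin{proof}
After shifting $\theta$ we may assume $a=0$. The operator $H+2$ preserves positivity on $L^2(\T)$, and its spectral radius is at most $4$. With $E=2+\eps$, the resolvent
\[
R=(E-H)^{-1}=\sum_{n\ge0}(4+\eps)^{-n-1}(H+2)^n
\]
therefore preserves positivity. So do $V$ and $R_0=g_\eps$. The identity
\[
R=\sum_{n\le N}(R_0V)^nR_0+(R_0V)^{N+1}R
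\]
shows that $R$ dominates the sum of the $T_\gamma$ over any finite set of walks from $0$ to $b$. This sum is a weighted translation, with norm $\max_\theta\sum_\gamma w_\eps(\gamma,\theta)$. Hence we can take $C_\eps=\|R\|$.
\end{proof}

\begin{remark}\label{loop}
If $\hv\ge0$ and $v$ is not one-sided, then $\Sigma_{v,\alpha}\not\subset[-2,2]$. Indeed, there is a nontrivial walk from $0$ to $0$ with positive weight. At $\theta=0$ and for $\eps\le1$, each repetition of this loop multiplies the weight by at least $c/\eps$, with $c>0$ independent of $\eps$. So the weights are unbounded for small $\eps$.
\end{remark}

\section{Analytic potentials}\label{s4}

\subsection{Proof of Theorem \ref{main}(1)}
Choose $0<\delta<1/2$ with $2B(\delta)\le h$. Consider a path $\gamma=(k_0,\dots,k_n)$ and a phase $\theta$. Put $\theta_j=\theta+k_j\cdot\alpha$, and let $i$ be an index that minimizes $\|\theta_i\|$. We estimate the factors $g_\eps(\theta_j)$ by \eqref{g}.

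For $j=i$ we use $g_\eps\le1/\eps$. If $\|\theta_j\|\ge\delta/2$, then $g_\eps(\theta_j)\le(2\delta)^{-2}$. For each remaining index $j$,
\[
\|(k_j-k_i)\cdot\alpha\|\le2\|\theta_j\|<\delta,\qquad g_\eps(\theta_j)\le\tfrac14\|(k_j-k_i)\cdot\alpha\|^{-2}.
\]
The corresponding points $k_j-k_i$, preceded by $0$, form two paths, one for $j>i$ and one for $j<i$. Their total length is at most $\ell(\gamma)$. By the definition of $B(\delta)$,
\[
\prod_{j=0}^ng_\eps(\theta_j)\le\eps^{-1}(2\delta)^{-2n}\e^{h\ell(\gamma)} .
\]
Summing over the steps gives $Z(\eps)\le\eps^{-1}\sum_n\big(\|v\|_h/(4\delta^2)\big)^n$. By Proposition \ref{upper}, we can take $\lambda_0=4\delta^2$. \qed

\subsection{Repetition of straight paths}
In the rest of this section $2\le d<\infty$. Put $\phi(k)=\log(1/\|k\cdot\alpha\|)$, which is positive, and infinite only at $k=0$. Fix a total order on $\Z^d$ for which $\phi$ is nondecreasing, and call the largest point of a finite set its \emph{heaviest} point. For a path $\gamma$, let $\Phi(\gamma)$ be the sum of $\phi$ over all points of $\gamma$ except the heaviest one.

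A path is \emph{straight} if there is a unit vector $u$ making an angle of at most $45^\circ$ with each of its steps. Fix a finite set $\mathcal W$ of unit vectors such that every unit vector is within $2.5^\circ$ of one of them. We shall work under the following hypothesis, in which $\kappa>0$ and $M\ge0$.

\medskip\noindent
$(\mathrm H_{\kappa,M})$\quad For every $t>0$ there is $C_t$ such that, for all $w\in\mathcal W$ and all paths $\gamma=(k_0,\dots,k_n)$ with steps in $\Gamma(w)$,
\[
\sum_{j=1}^n\big(\min\{\phi(k_j),t\}-M\big)\le\kappa\,\ell(\gamma)+C_t .
\]

Because of the constant $C_t$, this says nothing directly about any single path. The next lemma removes the constant.

\begin{lemma}\label{straight}
Assume $(\mathrm H_{\kappa,M})$, and let $X=\{k:\phi(k)\ge4(M+\log11)\}$. Then $\Phi(\gamma)\le36\kappa\,\ell(\gamma)$ for every straight path $\gamma$ in $X$.
\end{lemma}

\begin{proof}
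\textbf{Step 1: reduction.}
Cut $\gamma$ at its heaviest point and reverse the first part, so that both parts start at that point. Cut each part at the heaviest of its later points, then at the heaviest point after that one, and so on. Both $\Phi$ and $\ell$ are additive under these cuts. We may therefore assume that $n\ge1$ and
\begin{equation}\label{ends}
\|k_0\cdot\alpha\|\le\|k_n\cdot\alpha\|\le\|k_j\cdot\alpha\|\quad(1\le j\le n),\qquad\Phi(\gamma)=\sum_{j=1}^n\phi(k_j).
\end{equation}
Let $u$ be as in the definition of straightness. Put $q=k_n-k_0$ and $\sigma=\|q\cdot\alpha\|$, so that $0<\sigma\le2\|k_n\cdot\alpha\|$. Replacing $\alpha$ by $-\alpha$ does not change $\phi$, so we may assume $q\cdot\alpha\equiv\sigma\pmod1$.

\textbf{Step 2: a correcting step.}
Let $P=(6|q|/\sigma)^{1/2}$. There are more than $P^2$ lattice points in $[0,P]^2\times\{0\}$; here we use $d\ge2$. By the pigeonhole principle there is $p\in\Z^d\setminus\{0\}$ with
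\[
|p|\le\sqrt2\,P,\qquad\|p\cdot\alpha\|\le\frac\sigma{6|q|}.
\]
Choose its sign so that $p\cdot u\ge0$, and set
\[
m=\lceil|p|/|q|\rceil,\qquad l=\lceil2m|q|/|p|\rceil,\qquad r=lp-mq .
\]
Then $2m|q|\le l|p|\le3m|q|$. In particular $l\le3m|q|$, so $l\|p\cdot\alpha\|\le m\sigma/2$. Hence $r\cdot\alpha\equiv-\sigma'\pmod1$ for some $\sigma'\in[m\sigma/2,3m\sigma/2]$. Since $m\le1+(12/\sigma)^{1/2}$, we obtain
\begin{equation}\label{ret}
\sigma'\le7\sigma^{1/2},\qquad0<|r|\le4m|q|\le8|q|\,\sigma'/\sigma .
\end{equation}

The angle between $r$ and $p$ is at most $30^\circ$, so the angle between $r$ and $u$ is at most $120^\circ$. Rotate $u$ towards $r$ by $37.5^\circ$, stopping earlier if the direction of $r$ is reached. The resulting vector is within $82.5^\circ$ of $r$ and of every step of $\gamma$. Thus all these vectors lie in one cone $\Gamma(w)$ with $w\in\mathcal W$.

\textbf{Step 3: repetition.}
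We build a long path starting at $k_0$. Its current endpoint is $k_0+z$, and we keep track of a real number $y\equiv z\cdot\alpha\pmod1$. Initially $z=0$ and $y=0$. If $y\le0$, we append the copy $\gamma+z$ and increase $y$ by $\sigma$. If $y>0$, we append the step $r$ and decrease $y$ by $\sigma'$. At all times $-\sigma'<y\le\sigma$.

Stop when $N$ copies have been appended. The number of steps $r$ is then at most $N\sigma/\sigma'+1$. By \eqref{ret} and $|q|\le\ell(\gamma)$, the total length is at most $9N\ell(\gamma)+|r|$. Delete the points reached by a step $r$. The steps remain in $\Gamma(w)$, and the length does not increase.

Apart from the initial point, the path now consists of the points $k_j+z$, $1\le j\le n$, of the $N$ copies. By \eqref{ends} and \eqref{ret},
\[
\|(k_j+z)\cdot\alpha\|\le\|k_j\cdot\alpha\|+7\sigma^{1/2}\le11\|k_j\cdot\alpha\|^{1/2}.
\]
With $t=\phi(k_n)<\infty$, and since $k_j\in X$, this gives
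\[
\min\{\phi(k_j+z),t\}-M\ge\tfrac12\phi(k_j)-\log11-M\ge\tfrac14\phi(k_j).
\]
Now $(\mathrm H_{\kappa,M})$ yields $N\Phi(\gamma)/4\le\kappa(9N\ell(\gamma)+|r|)+C_t$. Divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{From straight paths to all paths}

\begin{lemma}\label{cover}
Let $X\subset\Z^d$. If $\Phi(\gamma)\le K\ell(\gamma)$ for all straight paths in $X$, then $\Phi(\gamma)\le48K\ell(\gamma)$ for all paths in $X$.
\end{lemma}

\begin{proof}
A \emph{segment} of $\gamma=(k_0,\dots,k_n)$ is a path $(k_i,k_{i+1},\dots,k_j)$. We identify it with the real interval $[i,j]$.

\textbf{Step 1.} We claim that every path $\gamma$ in $X$ has disjoint segments $\xi_1,\xi_2,\dots$ such that
\begin{equation}\label{blocks}
\Phi(\gamma)\le K\ell(\gamma)+\sum_i\Phi(\xi_i),\qquad\sum_i\ell(\xi_i)\le8\big(\ell(\gamma)-|k_n-k_0|\big).
\end{equation}
We may assume $n\ge1$. Let $u$ be the unit vector in the direction of $k_n-k_0$. The \emph{defect} of a step $m$ is $|m|-m\cdot u\ge0$, and the defect of a segment is the sum of the defects of its steps. The defect of $\gamma$ is $\ell(\gamma)-|k_n-k_0|$.

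Call a segment \emph{bad} if its defect exceeds a quarter of its length, and let the $\xi_i$ be the connected components of the union of the bad segments. A minimal family of bad segments with the same union covers each point at most twice. This proves the second inequality in \eqref{blocks}.

Delete from $\gamma$ all points of each $\xi_i$ except the heaviest one, and call the result $\gamma'$. Then $\Phi(\gamma)=\Phi(\gamma')+\sum_i\Phi(\xi_i)$. The segment of $\gamma$ between two consecutive points of $\gamma'$ is not bad, since otherwise both points would lie in the same $\xi_i$. So each step $m$ of $\gamma'$ satisfies $m\cdot u\ge\frac34|m|$, and $\gamma'$ is straight. This proves the first inequality.

\textbf{Step 2.} If $k_*$ is the heaviest point of $\gamma$, put
\[
\Delta(\gamma)=\ell(\gamma)-|k_*-k_0|-|k_n-k_*| .
\]
Call $\gamma$ \emph{taut} if $\Delta(\xi)\le\ell(\xi)/16$ for all its segments $\xi$, including $\gamma$ itself. We show by induction on the number of points that taut paths in $X$ satisfy $\Phi\le2K\ell$. This is trivial for one point.

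Cut $\gamma$ at $k_*$ and apply \eqref{blocks} to both parts. We get segments $\xi_i$ with
\[
\Phi(\gamma)\le K\ell(\gamma)+\sum_i\Phi(\xi_i),\qquad\sum_i\ell(\xi_i)\le8\Delta(\gamma)\le\tfrac12\ell(\gamma).
\]
The $\xi_i$ are taut and have fewer points than $\gamma$. Hence $\sum_i\Phi(\xi_i)\le K\ell(\gamma)$, as required.

\textbf{Step 3.} We prove the lemma by another induction on the number of points. By Step 2 we may assume that $\gamma$ is not taut. Among its segments with $\Delta(\xi)>\ell(\xi)/16$, choose $\xi$ with the fewest points.

Removing the last point $b$ of $\xi$ leaves a taut path $\xi^-$. Let $a$ be the heaviest point of $\xi^-$. Since the path $(a,b)$ is straight,
\[
\Phi(\xi)=\Phi(\xi^-)+\Phi((a,b))\le3K\ell(\xi)\le48K\Delta(\xi).
\]
Delete from $\gamma$ all points of $\xi$ except its endpoints and its heaviest point. The new path $\gamma'$ has length $\ell(\gamma)-\Delta(\xi)$. It has fewer points, because $\Delta(\xi)>0$. Therefore
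\[
\Phi(\gamma)\le\Phi(\gamma')+\Phi(\xi)\le48K\big(\ell(\gamma)-\Delta(\xi)\big)+48K\Delta(\xi)=48K\ell(\gamma).\qedhere
\]
\end{proof}

If a path starts at $0$, then $0$ is its heaviest point. So Lemmas \ref{straight} and \ref{cover} give
\begin{equation}\label{key}
(\mathrm H_{\kappa,M})\quad\Longrightarrow\quad\beta_*(\alpha)\le1728\,\kappa .
\end{equation}

\subsection{Proof of Theorem \ref{main}(2) and (3)}
For $t>0$ and $\eps=\e^{-2t}$, the lower bound in \eqref{g} gives
\begin{equation}\label{glow}
g_\eps(k\cdot\alpha)\ge\tfrac1{41}\,\e^{2\min\{\phi(k),t\}}.
\end{equation}

To prove (2), choose $h'$ with $h<h'<\beta_*(\alpha)/864$. For $w\in\mathcal W$ put
\[
v_w=\sum_{k\in\Gamma(w)\cap\Z^d,\ k\ne0}\e^{-h'|k|}e_k .
\]
These potentials are one-sided, and $\|v_w\|_h<\infty$. Suppose that for each $w$ there is $\lambda_w>0$ with $\Sigma_{\lambda_wv_w,\alpha}\subset[-2,2]$. Choose $M>0$ with $\e^{2M}\ge41/\lambda_w$ for all $w\in\mathcal W$. By Proposition \ref{lower}, every path with steps in $\Gamma(w)$ satisfies
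\[
\lambda_w^n\,\e^{-h'\ell(\gamma)}\prod_{j=0}^ng_\eps(k_j\cdot\alpha)\le C_\eps .
\]
By \eqref{glow}, this implies $(\mathrm H_{h'/2,M})$. Then \eqref{key} gives $\beta_*(\alpha)\le864h'$, a contradiction. So one of the $v_w$ has the required property.

To prove (3), let instead $v_w=e_{f_1}+\dots+e_{f_d}$, with the basis that Lemma \ref{basis} associates with $w$. A translation of $x$ turns $\lambda v_w$ into $|\lambda|v_w$, so only positive couplings matter. Suppose again that $\Sigma_{\lambda_wv_w,\alpha}\subset[-2,2]$ with $\lambda_w>0$ for each $w$, and choose $M$ as before.

A path $\gamma$ with steps in $\Gamma(w)$ can be refined to a path with at most $C\ell(\gamma)$ steps, all in $\{f_1,\dots,f_d\}$. Apply Proposition \ref{lower} and \eqref{glow} to the refined path. Since $\phi\ge0$, we get
\[
\sum_{j=1}^n\min\{\phi(k_j),t\}\le CM\ell(\gamma)+C_t .
\]
Thus $(\mathrm H_{CM,0})$ holds, and \eqref{key} contradicts $\beta_*(\alpha)=\infty$. \qed

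\section{Finitely smooth potentials}\label{s5}

\subsection{Proof of Theorem \ref{smooth}(1)}
Choose $\tau$ with $\tau(\alpha)<\tau<s/2$, and $c_0>0$ with $\|k\cdot\alpha\|\ge c_0|k|^{-\tau}$ for $k\ne0$. Note that $s>d$. If $Y\subset\R^d$ is $R$-separated and $a\ne b$ belong to $Y$, then
\begin{equation}\label{pack}
\sum_{c\in Y\setminus\{a\}}|a-c|^{-s}\le CR^{-s},\qquad
\sum_{c\in Y\setminus\{a,b\}}|a-c|^{-s}|c-b|^{-s}\le CR^{-s}|a-b|^{-s},
\end{equation}
with $C=C(d,s)$. The first bound is a volume count. The second follows from it, because $\max\{|a-c|,|c-b|\}\ge|a-b|/2$.

Put $R_n=(c_02^{n-1})^{1/\tau}$ and $\mu_n=C4^nR_n^{-s}$. Since $s>2\tau$, the sum $\mu=\sum_{n\ge1}\mu_n$ is finite. Define
\[
\lambda_0=\frac1{4\mu},\qquad\frac1{\lambda_n}=\frac1{\lambda_0}-\sum_{1\le j<n}\mu_j\quad(n\ge1).
\]
Then $\lambda_n\mu_n\le1/3$ and $\lambda_{n+1}=\lambda_n/(1-\lambda_n\mu_n)$.

Fix $\eps$ and $\theta$, and choose $N=N(\eps)\ge1$ with $4^N\ge1/\eps$. Write $g(k)=g_\eps(\theta+k\cdot\alpha)$ and
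\[
X_n=\{k:\|\theta+k\cdot\alpha\|\le2^{-n}\}\quad(1\le n\le N),\qquad X_{N+1}=\varnothing .
\]
Then $X_1=\Z^d$, the set $X_n$ is $R_n$-separated, and $g\le4^n$ on $X_n\setminus X_{n+1}$.

For distinct $a,b\in X_n$, let $K_n(a,b)$ be the total weight of the paths from $a$ to $b$ with no interior point in $X_n$, with the factors $g(a)$ and $g(b)$ omitted. We claim that
\begin{equation}\label{K}
K_n(a,b)\le\lambda_n|a-b|^{-s}\qquad(1\le n\le N).
\end{equation}
For $n=1$ this is the assumption on $v$. To pass from $n$ to $n+1$, cut a path counted in $K_{n+1}(a,b)$ at its interior points $c_1,\dots,c_l\in X_n\setminus X_{n+1}$. The points $a,c_1,\dots,c_l,b$ are distinct. Summing successively over $c_l,\dots,c_1$ with \eqref{pack}, we get
\[
K_{n+1}(a,b)\le\sum_{l\ge0}\lambda_n^{l+1}\mu_n^l\,|a-b|^{-s}=\lambda_{n+1}|a-b|^{-s}.
\]

Next consider the paths that start at a given $a\in\Z^d$ and have no later point in $X_n$. Let $W_n$ be the supremum over $a$ of their total weight, with the factor $g(a)$ omitted. Thus $W_1=1$.

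Cut a path that is counted for $W_{n+1}$, but not for $W_n$, at its visits to $X_n$ after the start. The part up to and including the first visit contributes at most $4^nW_n\sum_k|\hv_k|$. By \eqref{pack} and \eqref{K}, each further visit contributes a factor of at most $\lambda_n\mu_n\le1/3$. The final part contributes at most $W_n$. Hence
\[
W_{n+1}\le W_n+\tfrac32\,4^nW_n^2\sum_k|\hv_k| .
\]
So $W_{N+1}$ is bounded uniformly in $\theta$, and $Z(\eps)\le\eps^{-1}\sup_\theta W_{N+1}<\infty$. Proposition \ref{upper} applies. Finally, $v\in C^s$ implies $|\hv_k|=O(|k|^{-s})$. \qed

\subsection{Proof of Theorem \ref{smooth}(2)}
Let $0<s_1<s_2<\cdots$ tend to $2\tau(\alpha)$. For each $i$ there is $a_i\in(0,2)$ such that $|q|^{-s_i}\ge\|q\cdot\alpha\|^{2-a_i}$ for infinitely many $q$. Fix an integer $n_i$ with $n_ia_i>s_i+2$. Choose such a $q=q_i$ so large that $|q_i|\ge2^i$ and that $\sigma_i=\|q_i\cdot\alpha\|$ satisfies
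\begin{equation}\label{round}
\Big(\frac{\sigma_i^{-a_i}}{41\,i\,n_i^2}\Big)^{n_i}\Big(\frac{\sigma_i}2\Big)^{s_i+2}\ge2 .
\end{equation}
There is an infinite set $I$ such that all $q_i$ with $i\in I$ lie in one cone $\Gamma(w)$. Put
\[
v=\sum_{i\in I}\ \sum_{1\le j\le2/\sigma_i}|q_i|^{-s_i}j^{-s_i-2}\,e_{jq_i}.
\]
This potential is one-sided. The inner sums are finite, and $\sum_k|k|^s\hv_k<\infty$ for every $s<2\tau(\alpha)$. So $v\in C^s$ for these $s$.

Given $\lambda>0$, take $i\in I$ with $\lambda\ge1/i$, and drop the index $i$ from $q$, $\sigma$ and $n$. Since $g_\eps$ is even, we may assume $q\cdot\alpha\equiv\sigma\pmod1$. Starting from a point $k$ with $k\cdot\alpha\in[0,\sigma)$ modulo $1$, take $n-1$ steps $q$. Then take one step $jq$, with $1\le j\le2/\sigma$, that brings the phase back to $[0,\sigma)$.

For $\eps=\sigma^2$ and $\theta=0$, each of the $n$ new points has $g_\eps\ge(41n^2\sigma^2)^{-1}$. By \eqref{round}, this round at least doubles the weight of the path for the potential $\lambda v$. We can start at $0$ and repeat it indefinitely. By Proposition \ref{lower}, $\Sigma_{\lambda v,\alpha}\not\subset[-2,2]$. \qed

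\section{The one-frequency case}\label{s6}

\subsection{Proof of Theorem \ref{one}}
A one-sided potential on $\T$ has only positive or only negative modes. Replacing $(x,\alpha)$ by $(-x,-\alpha)$ if necessary, we assume that they are positive. Since $Z(\eps)$ is monotone in the numbers $|\hv_k|$, it is enough to study the weights for $v=\lambda\sum_{k\ge1}\e^{-hk}e_k$ with $\lambda>0$.

The increasing paths from $0$ to $N\ge1$ correspond to the subsets of $\{1,\dots,N-1\}$. Their total weight is therefore
\begin{equation}\label{prod}
\lambda\e^{-hN}g_\eps(\theta)\,g_\eps(\theta+N\alpha)\prod_{k=1}^{N-1}\big(1+\lambda g_\eps(\theta+k\alpha)\big).
\end{equation}
Let
\[
a(y)=\int_\T\log(2+y-2\cos2\pi\theta)\,d\theta=\operatorname{arccosh}(1+y/2),\qquad y\ge0 .
\]
We have $1+\lambda g_\eps=g_\eps/g_{\lambda+\eps}$. By unique ergodicity, \eqref{prod} equals
\[
\exp\big(N(a(\lambda+\eps)-a(\eps)-h)+o(N)\big),
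\]
uniformly in $\theta$. The function $a$ is increasing and strictly concave, with $a(0)=0$ and $a(4\sinh^2(h/2))=h$.

If $\lambda\le4\sinh^2(h/2)$, then $a(\lambda+\eps)-a(\eps)<a(\lambda)\le h$ for every $\eps>0$. So $Z(\eps)<\infty$, and Proposition \ref{upper} applies. If $\lambda>4\sinh^2(h/2)$, then \eqref{prod} is unbounded in $N$ for small $\eps$. Proposition \ref{lower} then gives $\Sigma_{v,\alpha}\not\subset[-2,2]$. \qed

\appendix
\section{Properties of the exponent $\beta_*$}

As before, $\phi(k)=\log(1/\|k\cdot\alpha\|)$.

\subsection{Proof of Proposition \ref{arith}(1)}
This is a form of Brjuno's counting argument \cite{Brj}. Take a path of length $\ell$ as in the definition of $B(\delta)$. List the numbers $\|k_j\cdot\alpha\|$, $1\le j\le n$, as $\sigma_1\le\dots\le\sigma_n$. Among the origin and the points corresponding to $\sigma_1,\dots,\sigma_i$, two are within distance $\ell/i$. Hence $\Omega(\ell/i)\le2\sigma_i<2\delta$.

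Let $y_\delta=\min\{y\ge1:\Omega(y)<2\delta\}$. Define $\psi(y)=\log(2/\Omega(y))$ for $y\ge y_\delta$, and $\psi(y)=0$ for $y<y_\delta$. This function is nondecreasing, so
\[
\sum_{i=1}^n\log\frac1{\sigma_i}\le\sum_{i=1}^n\psi(\ell/i)\le\int_0^\infty\psi(\ell/t)\,dt=\ell\int_{y_\delta}^\infty\log\frac2{\Omega(y)}\,\frac{dy}{y^2}.
\]
Since $y_\delta\to\infty$ as $\delta\to0$, we get $B(\delta)\to0$. \qed

\subsection{Proof of Proposition \ref{arith}(2)}
We work in the plane of the first two coordinates. As $\alpha_2$ is Diophantine, there is $A\ge1$ such that, for all small $\rho>0$, the points $l\alpha_2$ with $0\le l\le\rho^{-A}$ are $\rho$-dense in $\T$.

Let $Q_1<Q_2<\cdots$ be those continued fraction denominators $q$ of $\alpha_1$ for which $\|q\alpha_1\|\le\e^{-\sqrt q}$, and put $\sigma_i=\|Q_i\alpha_1\|$. The other denominators contribute a finite amount to the Brjuno series. Since $1/(2q_{n+1})\le\|q_n\alpha_1\|\le1/q_{n+1}$, we have
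\[
\sum_i\frac{\log(1/\sigma_i)}{Q_i}=\infty,\qquad Q_{i+1}\ge\frac1{2\sigma_i},\qquad\sum_iQ_i\sigma_i^{1/4}<\infty .
\]
Set $L_i=Q_i\lceil\sigma_i^{-1/2}\rceil$ and $\rho_i=\sigma_i^{1/(4A)}$. Fix a large $i_0$ and any $I>i_0$, and let $L=Q_{I+1}$.

We modify the horizontal segment from $0$ to $(L,0)$ in stages $i=I,I-1,\dots,i_0$. At the start of stage $i$, certain horizontal segments of length $Q_{i+1}$ are \emph{active}; initially this is the whole segment. In the interior of each active segment, choose as many disjoint lattice segments of length $L_i$ as possible. They cover a proportion of at least $1-7Q_i\sigma_i^{1/2}$ of it.

Raise each chosen segment by an integer in $[0,\sigma_i^{-1/4}]$, so that its left endpoint $k$ satisfies $\|k\cdot\alpha\|\le\rho_i$, and reconnect it to the curve by two vertical segments. \emph{Mark} its points $k+(jQ_i,0)$, $0\le j\le L_i/Q_i$. At each of them $\phi\ge\log(1/(3\rho_i))$. The pieces of the raised segments between consecutive marks are the active segments of the next stage.

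If $i_0$ is large, the total active length never drops below $L/2$. So stage $i$ creates at least $L/(2Q_i)$ marks. The vertical segments have total length at most $\sum_i2\sigma_i^{-1/4}L/L_i\le L$. The marks have distinct positive first coordinates. Taken in order and preceded by $0$, they form a path of length at most $2L$. For $\delta>3\rho_{i_0}$ we conclude that
\[
B(\delta)\ge\frac14\sum_{i=i_0}^I\frac1{Q_i}\log\frac1{3\rho_i}\ge\frac1{32A}\sum_{i=i_0}^I\frac{\log(1/\sigma_i)}{Q_i}.
\]
Letting $I\to\infty$ gives $B(\delta)=\infty$. Since $i_0$ can be arbitrarily large, $\beta_*(\alpha)=\infty$. \qed

\subsection{Proof of Proposition \ref{arith}(3)}
All indices $i$ below are large. Write $\alpha=a_i+\omega_i$, where $a_i$ is the $i$-th partial sum, and now let $Q_i=6^{n_i}$. Then $2^{-n_{i+1}}\le|\omega_i|\le3\cdot2^{-n_{i+1}}$, and $\omega_i$ makes an angle of at most $45^\circ$ with the first axis.

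For $k\in\Z^2$ we have $k\cdot a_i\in Q_i^{-1}\Z$, and $k\cdot a_i\in\Z$ exactly when $k\in2^{n_i}\Z\times3^{n_i}\Z$. For fixed $k\ne0$ and large $i$, this gives $\|k\cdot\alpha\|\ge Q_i^{-1}-|k||\omega_i|>0$. So $\alpha$ is rationally independent. The vectors $k=(2^{n_i},0)$ show that $\beta_*(\alpha)\ge\beta(\alpha)\ge b\log2$.

For the upper bound let $X_i=\{k:\|k\cdot\alpha\|<Q_i^{-2}\}$. We need two properties of this set.

(a) The set $X_i$ lies in a union of strips perpendicular to $\omega_i$. The strips have width $2/(Q_i^2|\omega_i|)$, and the gaps between them have width at least $1/(2Q_i|\omega_i|)>3^{n_i}$.

(b) Call a step $m$ between two points of $X_i$ \emph{short} if $|m|<3^{n_i}$. A short step satisfies $\|m\cdot a_i\|<3Q_i^{-2}<Q_i^{-1}$, so it is a multiple of $(2^{n_i},0)$. In particular, $X_i$ is $2^{n_i}$-separated.

Let $\gamma$ be a path in $X_{i_0}$ that starts at $0$ and has length $\ell>0$. For $i\ge i_0$, let $\gamma_i$ be the path formed by its points in $X_i$. Denote by $\ell_i$ the length of $\gamma_i$, by $N_i$ its number of steps, and by $h_i$ the total length of its short steps. Let $I$ be the last index with $N_I\ge1$. Outside $X_{i+1}$ we have $\phi\le2\log Q_{i+1}\le4n_{i+1}$. By (b),
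\begin{equation}\label{levels}
\sum_{j\ge1}\phi(k_j)\le4\sum_{i=i_0}^In_{i+1}N_i\le4\sum_{i=i_0}^I\frac{n_{i+1}}{2^{n_i}}\Big(h_i+(2/3)^{n_i}\ell\Big).
\end{equation}

Let $i<I$. Cut $\gamma_i$ at the points of $\gamma_{i+1}$, and remove the steps that change strip. By (a), none of the removed steps is short. The number of pieces is at most
\[
1+N_{i+1}+2Q_i|\omega_i|\ell\le4Q_i|\omega_i|\ell,
\]
because $1\le N_{i+1}\le2^{-n_{i+1}}\ell\le|\omega_i|\ell$.

The displacement of a piece across its strip is at most the width of the strip. A short step is horizontal, so its component along the strip is at most $3/4$ of its length. Adding up the displacements of the pieces and the lengths of the removed steps, we get
\[
\ell_{i+1}\le\ell_i-\tfrac14h_i+8\ell/Q_i .
\]
Summing over $i<I$ and using $h_I\le\ell$, we find $\sum_{i=i_0}^Ih_i\le6\ell$ for large $i_0$. Insert this into \eqref{levels} and let $i_0\to\infty$. The result is $\beta_*(\alpha)\le24b$. \qed

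\subsection{Proof of Corollary \ref{brj}}
By the Borel--Cantelli lemma, for almost every $(\alpha_2,\dots,\alpha_d)$ there is $c>0$ such that $\|k\cdot\alpha\|\ge c|k|^{-d-1}$ for all $k$ off the first axis. Then $\alpha$ is rationally independent and $\alpha_2$ is Diophantine. If $\alpha_1$ is Brjuno, so is $\alpha$, and $\beta_*(\alpha)=0$ by Proposition \ref{arith}(1). Otherwise $\beta_*(\alpha)=\infty$ by Proposition \ref{arith}(2). In both cases Theorem \ref{main} gives the conclusion. \qed

\end{document}
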